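\documentclass{amsart}
\usepackage{amssymb,amscd}
\usepackage[vcentermath]{youngtab}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Path}{\mathcal{P}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\prb}{\overline{\mathrm{pr}}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\liftb}{\overline{l}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\lhb}{\overline{\mathrm{lh}}}
\newcommand{\lbb}{\overline{\mathrm{lb}}}
\newcommand{\lsb}{\overline{\mathrm{ls}}}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}

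\begin{document}

\title[Promotion on rigged configurations]{A short proof of the promotion theorem for rigged configurations of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schilling defined an operator on rigged configurations of type $A$ and conjectured that it corresponds to promotion on tensor products of rectangular tableaux. Schilling and Wang proved this, and concluded that the rigged configuration bijection is an isomorphism of affine crystals. We give a short proof of their theorem. It rests on the observation that passing an auxiliary column through a path, from right to left, performs one jeu-de-taquin slide.
\end{abstract}

\maketitle

\section{Introduction}

Kerov, Kirillov and Reshetikhin~\cite{KKR,KR} introduced rigged configurations to label Bethe vectors, and matched them with Young tableaux by a recursive algorithm. Their bijection was extended in~\cite{KSS} to the highest weight elements of any tensor product of Kirillov--Reshetikhin crystals of type $A_n^{(1)}$, and in~\cite{DS} to all elements. The resulting map $\Phi$ from paths $\Path$ to unrestricted rigged configurations $\RC$ is an isomorphism of classical crystals~\cite{DS,Sa14}, where $\RC$ carries the Kashiwara operators of~\cite{S}.

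The affine operators $e_0$ and $f_0$ on paths are the conjugates of $e_1$ and $f_1$ by the promotion operator $\pr$~\cite{Sh}. Schilling~\cite{S} described an algorithm $\prb$ on rigged configurations, showed that it gives promotion for a single tensor factor, and conjectured that the diagram
\begin{equation*}
\begin{CD}
\Path @>{\Phi}>> \RC\\
@V{\pr}VV @VV{\prb}V\\
\Path @>>{\Phi}> \RC
\end{CD}
\end{equation*}
always commutes. Schilling and Wang~\cite{SW} proved the conjecture. They write $\pr$ as a lift to a larger alphabet followed by slides $\rho$, and $\prb$ as a lift followed by operators $\rhob$. They then compare $\rho$ with $\rhob$ through five kinds of reduction and two base cases.

We keep this factorization and replace the comparison. Let $U$ and $V$ be the columns that contain every letter of the larger alphabet except the largest and except the smallest, respectively. We show that
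\begin{equation}\label{eq:key}
\Phi(p\otimes U)=\Phi(V\otimes\rho(p))
\end{equation}
for every path $p$ that has to be slid in the course of promotion. Appending $U$ on the right changes neither the lengths nor the colabels of the strings. Removing $V$ on the left is the algorithm $\rhob$. The theorem follows.

Apart from textbook facts about tableaux, the only result we assume is that $\Phi$ is a well-defined isomorphism of classical crystals (Theorem~\ref{thm:Phi}). This is also assumed in~\cite{SW}, where it is needed to identify the two lifts. We use none of the lemmas of~\cite{SW}. We also do not assume the two results on the combinatorial $R$-matrix that are quoted there.

Several of our steps have precedents. Lemma~\ref{lem:exchange} is a case of the $R$-matrix invariance of $\Phi$~\cite[Lemma 8.5]{KSS}, which we derive here in a few lines from Theorem~\ref{thm:Phi}. The shift of labels in Proposition~\ref{prop:right} is familiar from the box-ball system; see for instance~\cite[Appendix A]{Sa07}. Proposition~\ref{prop:left} is an instance of the dual left-hat algorithm of~\cite{SS}, which is tied to the duality theorem of~\cite{OSS}. A related computation with columns occurs in the second base case of~\cite{SW}. To our knowledge, the use of~\eqref{eq:key} to prove the promotion theorem is new.

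Section~\ref{sec:prelim} contains the definitions and the statement of the theorem. In Section~\ref{sec:outline} we state three propositions, illustrate them, and deduce the theorem. The propositions are proved in Sections~\ref{sec:right}, \ref{sec:left} and~\ref{sec:move}.

\section{Preliminaries and the main result}\label{sec:prelim}

Our conventions are those of~\cite{DS,S,SW}. We need two different ranks, so we first work in type $A_N$ for an arbitrary $N\ge1$. A \textbf{sequence of rectangles} is a list $B=((r_1,s_1),\dots,(r_K,s_K))$ with $1\le r_j\le N$ and $s_j\ge1$. We write $\chi(\cdot)$ for the truth value, $1$ or $0$, of a statement.

\subsection{Paths}
Let $\Path_N(r,s)$ be the set of semistandard tableaux with $r$ rows, $s$ columns and entries in $\{1,\dots,N+1\}$. A \textbf{path} is an element of
\begin{equation*}
\Path_N(B)=\Path_N(r_1,s_1)\otimes\dots\otimes\Path_N(r_K,s_K).
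\end{equation*}
Its weight is its content $\la=(\la_1,\dots,\la_{N+1})$. Its word is obtained by reading the columns from left to right, each from bottom to top. The Kashiwara operators $e_a,f_a$ for $1\le a\le N$ act on this word by the signature rule, in which a letter $a+1$ is paired with a later letter $a$. A path is \textbf{highest weight} if no $e_a$ is defined on it. Let $u_{r,s}\in\Path_N(r,s)$ be the tableau whose $i$-th row is filled with the letter $i$.

We write $\equiv$ for Knuth equivalence of words, and of paths via their words. The following facts are standard~\cite{BS,F}.
\begin{enumerate}
\item[(T1)] The rightmost factor of a highest weight path is of the form $u_{r,s}$.
\item[(T2)] A jeu-de-taquin slide preserves the Knuth class of the word of a skew tableau.
\item[(T3)] If $c=b\,(b-1)\cdots a$ and all letters of $w$ lie in $\{a,\dots,b\}$, then $cw\equiv wc$.
\item[(T4)] Let $q\equiv q'$ and let $y$ be a path. Then $e_a$ is defined on $q\otimes y$ if and only if it is defined on $q'\otimes y$. In that case it either acts on $y$ in both paths, or acts on $q$ and $q'$, and then $e_a(q)\equiv e_a(q')$.
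\end{enumerate}
To see (T3) for a single letter $w$, note that $cw$ and $wc$ both insert to the tableau with first column $c$ and second column $w$.

\subsection{Rigged configurations}
A \textbf{string} is a pair $(i,x)$ consisting of a \textbf{length} $i\ge1$ and a \textbf{label} $x\in\Z$. Consider a sequence $\rc=(\rc^{(1)},\dots,\rc^{(N)})$ of finite multisets of strings. Let $\nu^{(a)}$ be the partition formed by the lengths in $\rc^{(a)}$, and put $\nu^{(0)}=\nu^{(N+1)}=\emptyset$. The \textbf{vacancy numbers} of $\rc$ with respect to $B$ are
\begin{equation}\label{eq:vac}
P_i^{(a)}=\sum_{j:\,r_j=a}\min(i,s_j)+Q_i(\nu^{(a-1)})-2Q_i(\nu^{(a)})+Q_i(\nu^{(a+1)}),
\end{equation}
where $Q_i(\mu)=\sum_k\min(i,\mu_k)$. A string $(i,x)$ of $\rc^{(a)}$ has \textbf{colabel} $P_i^{(a)}-x$, and is \textbf{singular} if its colabel is $0$. The weight of $\rc$ is $\sum_j s_j\Lambda_{r_j}-\sum_a|\nu^{(a)}|\alpha_a$, where $\Lambda_a$ and $\alpha_a$ are the fundamental weights and simple roots. We represent it by the vector $\la\in\Z^{N+1}$ whose entries sum to $\sum_jr_js_j$. Strings of length zero are discarded whenever they arise.

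\begin{definition}[\cite{S}]\label{def:crystal}
Let $x$ be the minimum of $0$ and all labels in $\rc^{(a)}$.
\begin{enumerate}
\item The operator $e_a$ replaces a shortest string $(i,x)$ of $\rc^{(a)}$ by $(i-1,x+1)$. It is undefined if $x=0$.
\item The operator $f_a$ replaces a longest string $(i,x)$ of $\rc^{(a)}$ by $(i+1,x-1)$, using $(i,x)=(0,0)$ if no string has label $x$. It is undefined if the new string has negative colabel.
\end{enumerate}
In both cases all other strings keep their lengths and colabels. The set $\RC_N(B)$ of (unrestricted) \textbf{rigged configurations} is generated under these operators by those $\rc$ whose vacancy numbers, labels and colabels are all nonnegative.
\end{definition}

All colabels in an element of $\RC_N(B)$ are nonnegative. The crystal $\RC_N(B)$ does not depend on the order of the rectangles in $B$.

\subsection{The bijection}
The map $\Phi$ is defined by means of three operations on the leftmost rectangle. In their description, and in that of $\rhob$ below, every string that is not mentioned keeps its length and its \emph{label}. To \emph{make a string singular} is to give it the new vacancy number as its label.

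\begin{definition}[{\cite[Section 4]{DS}}]\label{def:ops}\mbox{}
\begin{enumerate}
\item \textbf{Left-hat} replaces $((1,1),B')$ by $B'$. On paths, $\lh$ removes the first factor. On rigged configurations, $\lhb$ acts as follows. For $a=1,2,\dots,N$ in turn, select a shortest singular string of $\rc^{(a)}$ among those at least as long as the string selected before, if any. Stop at the first $a$ for which this is impossible and call $a$ the \textbf{rank} of $\rc$; the rank is $N+1$ if this never happens. Shorten the selected strings by one and make them singular.
\item \textbf{Left-split} replaces $((r,s),B')$, $s\ge2$, by $((r,1),(r,s-1),B')$. On paths, $\ls$ splits off the first column. The map $\lsb$ changes no string.
\item \textbf{Box-split} replaces $((r,1),B')$, $r\ge2$, by $((1,1),(r-1,1),B')$. On paths, $\lb$ moves the bottom letter of the first column into a new first factor. The map $\lbb$ adds a singular string of length one to $\rc^{(a)}$ for each $a<r$. It changes no vacancy number.
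\end{enumerate}
\end{definition}

\begin{theorem}[\cite{KSS,DS,Sa14}]\label{thm:Phi}
There is a unique family of weight-preserving bijections $\Phi:\Path_N(B)\to\RC_N(B)$ that carries $\lh,\ls,\lb$ to $\lhb,\lsb,\lbb$. If $c$ is a single letter, then $\Phi(c\otimes q)$ has rank $c$. Moreover, $\Phi$ commutes with $e_a$ and $f_a$ for $1\le a\le N$.
\end{theorem}

The bijection is constructed in~\cite[Section 4]{DS}. The last assertion is stated there, and a complete direct proof is given in~\cite{Sa14}.

The three operations are undone by explicit \textbf{insertion rules}~\cite[Section 4]{DS}. To undo $\lhb$ with rank $c$, select for $a=c-1,\dots,1$ a longest singular string of $\rc^{(a)}$, possibly of length zero, among those no longer than the string selected before, if any. Then lengthen the selected strings by one and make them singular. To undo $\lbb$, delete a singular string of length one from $\rc^{(a)}$ for each $a<r$. To undo $\lsb$, change no string. These rules build $\Phi(p)$ from the empty rigged configuration while reading $p$ from right to left.

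\begin{remark}\label{rem:local}
Two consequences of the insertion rules are immediate.
\begin{enumerate}
\item For paths $x$ and $q$, the rigged configuration $\Phi(x\otimes q)$ is determined by $x$, by $\Phi(q)$, and by the multiset of shapes of the factors of $q$.
\item The map $\Phi$ is compatible with the inclusion $\Path_N(B)\subset\Path_{N+1}(B)$, if we embed $\RC_N(B)$ in $\RC_{N+1}(B)$ by taking $\rc^{(N+1)}$ to be empty.
\end{enumerate}
\end{remark}

\subsection{Promotion operators}\label{ss:promotion}
From now on fix $n\ge1$ and a sequence of rectangles $B$ with all $r_j\le n$, and put
\begin{equation*}
N=n+1.
\end{equation*}
We recall promotion~\cite{Sh} in the form used in~\cite{SW}, one slide at a time.

\begin{definition}
The \textbf{lift} $l:\Path_n(B)\to\Path_N(B)$ adds $1$ to every letter. If a rectangular tableau $T$ contains $N+1$, its \textbf{slide} $\rho(T)$ is obtained by erasing the $N+1$ in the lower right corner, moving the empty cell to the upper left corner by jeu de taquin, and filling it with $1$. On a path, $\rho$ acts on the rightmost factor that contains $N+1$. For $p\in\Path_n(B)$ of weight $\la$, set
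\begin{equation*}
\pr(p)=\rho^{m}(l(p))\in\Path_n(B),\qquad m=\la_{n+1}.
\end{equation*}
\end{definition}

In each factor of $l(p)$ the letters $N+1$ form a horizontal strip in the last row. Successive applications of $\rho$ slide the letters $2,\dots,N$ into this strip from left to right. As usual in the definition of promotion, these slides vacate the cells of the first row from left to right, so all intermediate tableaux are semistandard.

\begin{definition}
A path $T_1\otimes\dots\otimes T_K\in\Path_N(B)$ is \textbf{slidable} if it contains $N+1$ and, for the rightmost factor $T_j$ containing $N+1$, the tableau $\rho(T_j)$ is semistandard and $T_1,\dots,T_{j-1}$ do not contain $1$.
\end{definition}

The paths $\rho^k(l(p))$ with $0\le k<m$ are slidable. Indeed, $l(p)$ contains no $1$, and the factors to the left of $T_j$ have not been changed yet.

\begin{definition}[{\cite[Definition 4.8]{S}}]
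For $\rc\in\RC_n(B)\subset\RC_N(B)$ of weight $\la$, the \textbf{lift} is
\begin{equation*}
\liftb(\rc)=f_1^{\la_1}f_2^{\la_2}\cdots f_N^{\la_N}(\rc)\in\RC_N(B).
\end{equation*}
The \textbf{$\rhob$-sequence} of a rigged configuration $\rc$ of type $A_N$ is found as follows. Put $\ell_{N+1}=1$. For $a=N,\dots,1$ select a shortest singular string of $\rc^{(a)}$ among those of length at least $\ell_{a+1}$, and let $\ell_a$ be its length. If all $N$ selections can be made, then $\rhob(\rc)$ is obtained by shortening the selected strings by one and making them singular. Finally,
\begin{equation*}
\prb(\rc)=\rhob^{\,m}(\liftb(\rc)),\qquad m=\la_{n+1}.
\end{equation*}
\end{definition}

\subsection{The main result}

\begin{theorem}[Schilling--Wang~\cite{SW}]\label{thm:main}
For every sequence of rectangles $B$ of type $A_n$, the operator $\prb$ is a well-defined map $\RC_n(B)\to\RC_n(B)$, and
\begin{equation*}
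\Phi\circ\pr=\prb\circ\Phi\qquad\text{on }\Path_n(B).
\end{equation*}
\end{theorem}

In particular $\prb$ is a bijection. Define $e_0$ and $f_0$ by $\pr^{-1}e_1\pr$ and $\pr^{-1}f_1\pr$ on paths, and by the same formulas with $\prb$ on rigged configurations. Theorems~\ref{thm:Phi} and~\ref{thm:main} then give the following.

\begin{corollary}
The map $\Phi:\Path_n(B)\to\RC_n(B)$ is an isomorphism of affine crystals.
\end{corollary}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

Let $U,V\in\Path_N(N,1)$ be the columns with words
\begin{equation*}
U=N\cdots2\,1,\qquad V=(N+1)\cdots3\,2 .
\end{equation*}
Note that $U=u_{N,1}$.

\subsection{Three propositions}
The first two propositions describe the effect of a factor at either end of a path. They hold for any sequence of rectangles $A$ of type $A_N$.

\begin{prop}\label{prop:right}
Let $q\in\Path_N(A)$. Then $\Phi(q\otimes u_{r,s})$ is obtained from $\Phi(q)$ by adding $\min(i,s)$ to the label of every string of length $i$ in $\Phi(q)^{(r)}$, for all $i$. All lengths and colabels are preserved.
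\end{prop}

\begin{prop}\label{prop:left}
Let $q\in\Path_N(A)$. Then $\Phi(V\otimes q)$ has a $\rhob$-sequence. One obtains $\Phi(q)$ from $\Phi(V\otimes q)$ by shortening the strings of this sequence by one and making them singular with respect to $A$, while all other strings keep their labels.
\end{prop}

The third proposition connects the two ends.

\begin{prop}\label{prop:move}
If $q\in\Path_N(B)$ is slidable, then $\Phi(q\otimes U)=\Phi(V\otimes\rho(q))$.
\end{prop}

\begin{example}
Let $n=2$ and $p=\young(2)\otimes\young(12,23)\otimes\young(1)$, so that $m=1$. Moving the column from right to left, as in Section~\ref{sec:move}, turns
\begin{equation*}
l(p)\otimes U=\young(3)\otimes\young(23,34)\otimes\young(2)\otimes\young(1,2,3)
\end{equation*}
into
\begin{equation*}
V\otimes\pr(p)=\young(2,3,4)\otimes\young(3)\otimes\young(12,33)\otimes\young(2)\,.
\end{equation*}
The images under $\Phi$ are listed below, with singular strings starred.
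\begin{equation*}
\begin{array}{l|l|l|l}
\text{path} & \rc^{(1)} & \rc^{(2)} & \rc^{(3)}\\ \hline
p & (2,-1)^* & (1,0)^* & \emptyset\\
l(p) & (3,-2)^*,\ (1,-1) & (3,-1)^*,\ (1,0)^* & (1,0)^*\\
l(p)\otimes U\text{ and }V\otimes\pr(p) & (3,-2)^*,\ (1,-1) & (3,-1)^*,\ (1,0)^* & (1,1)^*\\
\pr(p) & (2,-2)^*,\ (1,-1)^* & (3,-1)^* & \emptyset
\end{array}
\end{equation*}
In both middle rows the $\rhob$-sequence has lengths $(\ell_3,\ell_2,\ell_1)=(1,1,3)$. Shortening these strings gives the last row.
\end{example}

\subsection{Deduction of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\in\Path_n(B)$ have weight $\la$. Put $m=\la_{n+1}$ and $p_k=\rho^k(l(p))$ for $0\le k\le m$. We show by induction on $k$ that
\begin{equation}\label{eq:induction}
\Phi(p_k)=\rhob^{\,k}(\liftb(\Phi(p))),\qquad\text{and}\qquad \nu^{(N)}=(m-k)\text{ in }\Phi(p_k).
\end{equation}
The case $k=m$, together with Remark~\ref{rem:local}(2), is the theorem.

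We have $l(p)=f_1^{\la_1}\cdots f_N^{\la_N}(p)$. Indeed, when $f_a^{\la_a}$ is applied, no letter $a+1$ is present, so every $a$ becomes $a+1$. Hence $\Phi(p_0)=\liftb(\Phi(p))$ by Theorem~\ref{thm:Phi}. The partition $\nu^{(N)}$ of $\Phi(p)$ is empty. By Definition~\ref{def:crystal}, $f_N^m$ turns it into the single row $(m)$, and the other $f_a$ leave it alone. This proves~\eqref{eq:induction} for $k=0$.

Assume~\eqref{eq:induction} for some $k<m$. Since $p_k$ is slidable, Proposition~\ref{prop:move} gives
\begin{equation*}
\Phi(V\otimes p_{k+1})=\Phi(p_k\otimes U).
\end{equation*}
By Proposition~\ref{prop:right}, this rigged configuration has the same lengths and colabels as $\Phi(p_k)$. By Proposition~\ref{prop:left} it has a $\rhob$-sequence, so $\Phi(p_k)$ has the same $\rhob$-sequence. The only label in which the two differ is that of the unique string in the $N$-th partition, and this string is selected. The procedure of Proposition~\ref{prop:left} therefore yields $\rhob(\Phi(p_k))$. Thus $\Phi(p_{k+1})=\rhob(\Phi(p_k))$, and its $N$-th partition is $(m-k-1)$.
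\end{proof}

\section{Proof of Proposition~\ref{prop:right}}\label{sec:right}

Let $\sigma$ denote the operation that appends $(r,s)$ to the sequence of rectangles and shifts the labels as in the statement. By~\eqref{eq:vac}, appending $(r,s)$ adds $\chi(a=r)\min(i,s)$ to $P_i^{(a)}$, whatever the partitions are. So $\sigma$ preserves colabels.

Each insertion rule selects strings by their lengths and colabels alone. It deletes the selected strings or makes them singular, and it keeps the lengths and labels of the others. Hence each insertion rule commutes with $\sigma$. Now $\Phi(q)$ and $\Phi(q\otimes u_{r,s})$ arise by the same succession of insertions, starting from the empty rigged configuration and from $\Phi(u_{r,s})$, respectively. The latter has weight $s\Lambda_r$, so it has no strings either. Therefore $\Phi(q\otimes u_{r,s})=\sigma(\Phi(q))$. \qed

\section{Proof of Proposition~\ref{prop:left}}\label{sec:left}

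For $0\le k\le N$ let $V_k$ be the column with entries $2,\dots,k+1$, and put $\rc_k=\Phi(V_k\otimes q)$. Thus $\rc_N=\Phi(V\otimes q)$ and $\rc_0=\Phi(q)$. We pass from $\rc_k$ to $\rc_{k-1}$ by applying $\lbb$ (omitted if $k=1$) and then $\lhb$. Call this \emph{step $k$}.

In step $k$, the map $\lbb$ adds a singular string of length one to each of the first $k-1$ partitions, and $\lhb$ selects these strings and deletes them again. The letter removed is $k+1$, so the rank is $k+1$. Hence $\lhb$ goes on to select a shortest singular string of $\rc_k^{(k)}$, of length $\ell_k$ say, and selects nothing further. The net effect of step $k$ is to shorten this one string, make it singular, and replace the rectangle $(k,1)$ by $(k-1,1)$. By~\eqref{eq:vac}, the vacancy numbers of the other partitions change as follows, whenever the upper index lies in $\{1,\dots,N\}$:
\begin{equation}\label{eq:change}
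\begin{aligned}
\Delta P_i^{(k-1)}&=1-\chi(i\ge\ell_k)=\chi(i<\ell_k),\\
\Delta P_i^{(k+1)}&=-\chi(i\ge\ell_k),\\
\Delta P_i^{(a)}&=0\qquad\text{for }|a-k|\ge2.
\end{aligned}
\end{equation}

Let $1\le k<N$. Steps $N,\dots,k+1$ do not change the strings of the $k$-th partition, and by~\eqref{eq:change} they raise the colabel of a string of length $i$ by $\chi(i<\ell_{k+1})$. Colabels in $\rc_N$ are nonnegative. So the singular strings of $\rc_k^{(k)}$ are exactly the singular strings of $\rc_N^{(k)}$ of length at least $\ell_{k+1}$. It follows that the strings selected in steps $N,\dots,1$ form the $\rhob$-sequence of $\rc_N$. In particular $\ell_N\le\dots\le\ell_1$.

It remains to check that the string shortened in step $k$ is still singular in $\rc_0$. For $k=1$ there is no later step. For $k>1$, the only later step that changes $P_i^{(k)}$ is step $k-1$, and it does so only for $i\ge\ell_{k-1}$. The shortened string has length $\ell_k-1<\ell_{k-1}$, so it is not affected. \qed

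\section{Proof of Proposition~\ref{prop:move}}\label{sec:move}

We first move the column past a single rectangle.

\begin{lemma}\label{lem:knuth}
Let $T\in\Path_N(r,s)$.
\begin{enumerate}
\item If $T$ does not contain $N+1$, then $T\otimes U\equiv U\otimes T$.
\item If $T$ contains $N+1$ and $\rho(T)$ is semistandard, then $T\otimes U\equiv V\otimes\rho(T)$.
\item If $T$ does not contain $1$, then $T\otimes V\equiv V\otimes T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) are cases of (T3). For (2), let $W$ be the word $(N+1)\,U=V\,1$. By (T3) it commutes with every word, up to $\equiv$. Write the word of $T$ as $x\,(N+1)\,y$, where $(N+1)\,y$ is the last column. Write the word of $\rho(T)$ as $x'\,1\,y'$, where $x'\,1$ is the first column. Since columns are strict, $y$ does not contain $N+1$ and $x'$ does not contain $1$. The words $xy$ and $x'y'$ belong to skew tableaux that differ by one slide, so $xy\equiv x'y'$ by (T2). Using (T3) we obtain
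\begin{equation*}
x\,(N+1)\,y\,U\equiv x\,W\,y\equiv W\,x\,y\equiv W\,x'\,y'\equiv x'\,W\,y'\equiv V\,x'\,1\,y'.\qedhere
\end{equation*}
\end{proof}

Next we show that such a move does not change the rigged configuration.

\begin{lemma}\label{lem:exchange}
Let $T,T'\in\Path_N(r,s)$ and $C,C'\in\Path_N(N,1)$ satisfy $T\otimes C\equiv C'\otimes T'$. Then for all paths $x$ and $y$,
\begin{equation*}
\Phi(x\otimes T\otimes C\otimes y)=\Phi(x\otimes C'\otimes T'\otimes y).
\end{equation*}
\end{lemma}

\begin{proof}
By Remark~\ref{rem:local}(1) we may assume that $x$ is empty. Put $q=T\otimes C\otimes y$ and $q'=C'\otimes T'\otimes y$. Their images under $\Phi$ lie in the same crystal, since the order of the rectangles does not matter there. We use induction on the number of factors of $y$.

By (T4), $e_a$ is defined on both of $q,q'$ or on neither, and in the first case $e_a(q),e_a(q')$ is again a pair of the same form. Since $\Phi$ commutes with $e_a$ and $e_a$ is injective, $\Phi(e_a(q))=\Phi(e_a(q'))$ implies $\Phi(q)=\Phi(q')$. So we may assume that $q$ and $q'$ are highest weight.

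If $y$ is not empty, then $y=y'\otimes u_{r',s'}$ by (T1). By induction, $T\otimes C\otimes y'$ and $C'\otimes T'\otimes y'$ have the same image under $\Phi$. By Proposition~\ref{prop:right}, so do $q$ and $q'$.

If $y$ is empty, let $q''\in\Path_N((N,1),(r,s))$ be the path with $\Phi(q'')=\Phi(q)$. By Theorem~\ref{thm:Phi} it is highest weight and has the same weight as $q$, hence as $q'$. By (T1), both $q'$ and $q''$ have second factor $u_{r,s}$. Their first factors are then columns with the same content, so $q''=q'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:move}]
Let $q=T_1\otimes\dots\otimes T_K$ be slidable, and let $T_j$ be the rightmost factor containing $N+1$. Start from $q\otimes U$. Move $U$ past $T_K,\dots,T_{j+1}$ by Lemma~\ref{lem:knuth}(1). Replace $T_j\otimes U$ by $V\otimes\rho(T_j)$ by Lemma~\ref{lem:knuth}(2). Move $V$ past $T_{j-1},\dots,T_1$ by Lemma~\ref{lem:knuth}(3). The result is $V\otimes\rho(q)$, and by Lemma~\ref{lem:exchange} none of these moves changes the image under $\Phi$.
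\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
D.~Bump, A.~Schilling,
\textit{Crystal bases: representations and combinatorics},
World Scientific, 2017.

\bibitem{DS}
L.~Deka, A.~Schilling,
\textit{New fermionic formula for unrestricted Kostka polynomials},
J. Combin. Theory Ser. A \textbf{113} (2006) 1435--1461.

\bibitem{F}
W.~Fulton,
\textit{Young tableaux},
London Math. Soc. Student Texts \textbf{35}, Cambridge University Press, 1997.

\bibitem{KKR}
S.~V.~Kerov, A.~N.~Kirillov, N.~Yu.~Reshetikhin,
\textit{Combinatorics, the Bethe ansatz and representations of the symmetric group},
J. Soviet Math. \textbf{41} (1988) 916--924.

\bibitem{KR}
A.~N.~Kirillov, N.~Yu.~Reshetikhin,
\textit{The Bethe ansatz and the combinatorics of Young tableaux},
J. Soviet Math. \textbf{41} (1988) 925--955.

\bibitem{KSS}
A.~N.~Kirillov, A.~Schilling, M.~Shimozono,
\textit{A bijection between Littlewood--Richardson tableaux and rigged configurations},
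Selecta Math. (N.S.) \textbf{8} (2002) 67--135.

\bibitem{OSS}
M.~Okado, A.~Schilling, M.~Shimozono,
\textit{Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$},
Represent. Theory \textbf{7} (2003) 101--163.

\bibitem{Sa07}
R.~Sakamoto,
\textit{A crystal theoretic method for finding rigged configurations from paths},
arXiv:0708.3544.

\bibitem{Sa14}
R.~Sakamoto,
\textit{Rigged configurations and Kashiwara operators},
SIGMA \textbf{10} (2014), 028, 88 pages.

\bibitem{S}
A.~Schilling,
\textit{Crystal structure on rigged configurations},
Int. Math. Res. Not. (2006), Art. ID 97376, 27 pages.

\bibitem{SS}
A.~Schilling, M.~Shimozono,
\textit{$X=M$ for symmetric powers},
J. Algebra \textbf{295} (2006) 562--610.

\bibitem{SW}
A.~Schilling, Q.~Wang,
\textit{Promotion operator on rigged configurations of type $A$},
Electron. J. Combin. \textbf{17} (2010), \#R24; arXiv:0908.2458.

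\bibitem{Sh}
M.~Shimozono,
\textit{Affine type $A$ crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties},
J. Algebraic Combin. \textbf{15} (2002) 151--187.

\end{thebibliography}

\end{document}
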